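\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\back}{\backslash}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
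\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Cycles with coefficients and the Radon transform]
{Special cycles with local coefficients and the Radon transform of a Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of the theorem of Funke and Millson \cite{FM} that the special cycles with local coefficients in a locally symmetric space of orthogonal type are the Fourier coefficients of a vector-valued Siegel modular form. We do not assume the case of trivial coefficients, due to Kudla and Millson \cite{KM90}. The same argument proves it.

Let $\K$ be a totally real field with embeddings $\sigma_1,\dots,\sigma_r$. Let $\underline V$ be a quadratic space of dimension $m$ over $\K$ whose completion $V$ at $\sigma_1$ has signature $(p,q)$ and whose other completions are positive definite. The group $G=SO_0(V)$ acts on the space $D$ of negative $q$-planes in $V$, and we put $M=\G\back D$ for a neat arithmetic subgroup $\G\subset G$. Fix a partition $\la$ with $i(\la)\le m/2$ nonzero parts and a positive integer $n$ with $i(\la)\le n\le p$. Then $\la$ determines a representation $(\rho_\la,S_\la(\C^n))$ of $GL_n(\C)$ and a local system $S_{[\la]}\calV$ on $M$.

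Funke and Millson attach two objects to these data and a coset of a lattice in $\underline V^n$. The first is a family of cycles $C_{\beta,[\la]}$ in $M$, indexed by the totally positive semidefinite $\beta\in Sym_n(\K)$. The second is a theta series $\theta_{nq,[\la]}(\tau)$, which is an $nq$-form on $M$ depending on a point $\tau$ of the product $\h_n^r$ of Siegel half spaces. Both have coefficients in $S_\la(\C^n)^*\otimes S_{[\la]}\calV$, and we recall their definitions below. Write $e_*(\beta\tau)=\exp(2\pi i\sum_\nu\tr(\sigma_\nu(\beta)\tau_\nu))$, and let $e_q$ be the Euler form, which is zero for odd $q$.

\begin{theorem}[{\cite[Theorem 1.1 and \S7]{FM}}]\label{main}
The form $\theta_{nq,[\la]}(\tau)$ is closed. Its class is a holomorphic Hilbert--Siegel modular form of type $(\rho_\la^*\otimes\det^{-m/2},\det^{-m/2},\dots,\det^{-m/2})$ with coefficients in $H^{nq}(M,S_{[\la]}\calV)$, and
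\begin{equation}\label{expansion}
[\theta_{nq,[\la]}](\tau)=\sum_{t=0}^n\ \sum_{\substack{\beta\ge0\\ \rank\beta=t}}
\bigl(PD(C_{\beta,[\la]})\wedge e_q^{n-t}\bigr)\,e_*(\beta\tau).
\end{equation}
It is cuspidal when $q$ is odd and when $i(\la)=n$.
\end{theorem}

Pairing \eqref{expansion} with a compactly supported class or with a compact cycle gives the modularity of the generating series of periods and of intersection numbers \cite[Theorem 1.2]{FM}. The case of infinite geodesics ($q=1$, $n=p-1$, $M$ noncompact), which is set aside in \cite[\S7]{FM}, needs no separate treatment here.

The proof rests on one formula. In their work on the Radon transform, Gelfand, Graev and Shapiro \cite{GGS} turn a function $F$ on a vector space into a closed $k$-form $\kappa(F)$ on a manifold of $k$-planes, by differentiating $F$ $k$ times and integrating over the plane. We apply this to the planes $z^n\subset V^n$ for $z\in D$. Let $\ip{\,}{\,}$ be the bilinear form of $V^n$, and let $P(\x)$ be the coefficient carried by the cycle of $\x\in V^n$. We show that the Schwartz form underlying the theta series is
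\begin{equation}\label{formula}
\varphi_{nq,[\la]}(\x)=\Bigl(\frac{i}{2\pi}\Bigr)^{nq}e^{-\pi\ip\x\x}\,
\kappa\Bigl(P(\x+i\xi)\,e^{2\pi\ip\xi\xi-4\pi i\ip\x\xi}\Bigr),
\end{equation}
where $\kappa$ acts in the variable $\xi$. In particular it is closed. By the Leibniz rule, $\kappa(F)$ has an explicit primitive when $F$ is divisible by a linear form. We may therefore deform the function in \eqref{formula}, keeping its value $P(\x)$ at $\xi=0$, without changing any cohomology class. We deform it towards $P(\x)e^{-4\pi i\ip\x\xi}$, and the form then tends to the current of the special cycle. This computes every Fourier coefficient, whatever the rank or signature of $\beta$. Holomorphicity is read off from the answer.

\begin{example}
Let $n=q=1$. Write $f$ for the vector with $(f,f)=-1$ that orients the line $z$, and put $y=(x,f)$. For $\la=0$ and $\la=(1)$, formula \eqref{formula} says that $e^{\pi(x,x)}\varphi_{1,[\la]}(x)$ equals
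\[
\sqrt2\,e^{-2\pi y^2}dy\qquad\text{and}\qquad
\sqrt2\,e^{-2\pi y^2}dy\otimes x-\frac{1}{2\sqrt2\,\pi}\,d\bigl(e^{-2\pi y^2}f\bigr)
\]
respectively. For $(x,x)>0$ one sees a Thom form of the hypersurface $y=0$, its coefficient $x$, and an exact term.
\end{example}

The proof in \cite{FM} establishes closedness, a recursion in the degree of the coefficients and an identity for the lowering operator by calculations in the Fock model. It then invokes the Koecher principle and the analysis of the nondegenerate and degenerate orbits in \cite{KM90}. The recent account of Liu \cite{Liu} relies on that proof. None of these steps is needed below.

For trivial coefficients there is a second approach, through superconnections and the Thom form of Mathai and Quillen \cite{MQ}. It is due to Garcia \cite{Garcia} for $q=2$, and Branchereau \cite{Br} recovered the Kudla--Millson form from the Mathai--Quillen form in any signature. From this line of work we borrow the idea of rescaling $\x$ and passing to a limit of currents. See in particular Garcia and Sankaran \cite{GS}, and Christensen \cite{Ch}, who observes that it reproves the main results of \cite{KM90} for $q=1$. Formula \eqref{formula} replaces the superconnection formalism by differentiation under an integral sign, and it carries the coefficients along at no extra cost.

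The operator $\kappa$ and its closedness are from \cite{GGS}, and the exactness statement we use is a local counterpart of the inversion formula proved there. Gaussian integrals over negative planes also define the generalized error functions of \cite{ABMP}, which Funke and Kudla \cite{FK} relate to integrals of the Kudla--Millson form. We have not found \eqref{formula} in the literature, even for $\la=0$. Besides Poincar\'e duality and Weyl's construction of representations, the proof of Theorem~\ref{main} quotes only two classical facts on the Weil representation, stated as (W1) and (W2).

\medskip

We recall the cycles in \S\ref{cycles}. In \S\ref{forms} we define the Schwartz forms and state their three fundamental properties. Section~\ref{proofs} proves \eqref{formula} and derives the two geometric properties from it. In \S\ref{result} we sum over the lattice.

\section{Special cycles with local coefficients}\label{cycles}

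\subsection{The symmetric space}

Choose an orthogonal basis of $V$ with $(e_\alpha,e_\alpha)=1$ for $1\le\alpha\le p$ and $(e_\mu,e_\mu)=-1$ for $p<\mu\le m$. The indices $\alpha$ and $\mu$ always have these ranges. The $e_\mu$ span the base point $z_0\in D$, and the $ge_\mu$ orient the plane $gz_0$ for $g\in G$. We also fix an orientation of $D$. Each $z\in D$ is uniquely of the form $\exp(Y)z_0$, with $Y\in\mathfrak{so}(V)$ mapping $z_0$ to $z_0^\perp$ and $z_0^\perp$ to $z_0$. Put $e_\mu(z)=\exp(Y)e_\mu$. The usual basis $\omega_{\alpha\mu}$ of $T^*_{z_0}D$ is characterized by
\begin{equation}\label{de}
de_\mu(z)=\sum_\alpha\omega_{\alpha\mu}e_\alpha\qquad\text{at }z=z_0.
\end{equation}

For $\x=(x_1,\dots,x_n)\in V^n$, let $x_{\alpha j},x_{\mu j}$ be the coordinates of $x_j$, let $X$ be the span of the $x_j$, and let $(\x,\x)$ be their Gram matrix. We extend $\ip\x{\x'}=\sum_j(x_j,x_j')$ bilinearly to $V_\C^n$. Its gradient $\nabla=(\nabla_1,\dots,\nabla_n)$ and Laplacian are
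\[
\nabla_j=\sum_\alpha e_\alpha\frac{\partial}{\partial x_{\alpha j}}-\sum_\mu e_\mu\frac{\partial}{\partial x_{\mu j}},\qquad \Delta=\ip\nabla\nabla .
\]

Put $k=nq$. A \emph{frame} consists of smooth maps $f_1,\dots,f_k:D\to V^n$ whose values at each $z$ form an oriented basis of $z^n$, orthonormal for $-\ip{\,}{\,}$. Unless we say otherwise we use the \emph{standard frame}. Its members are indexed by the pairs $(j,\mu)$ in lexicographic order, and have $e_\mu(z)$ in the $j$-th component and $0$ in the others. We set
\[
y_b=\ip\x{f_b}\quad(1\le b\le k),\qquad R(\x,z)=|y|^2=\sum_b y_b^2 .
\]
Then $\ip\x\x+2R(\x,z)$ is the positive definite majorant attached to $z$.

For $q=2l$, the Euler form is the invariant form whose value at $z_0$ is
\begin{equation}\label{euler}
e_q=\frac1{l!}\Bigl(\frac{-1}{4\pi}\Bigr)^l\sum_{\varsigma\in S_q}\sgn(\varsigma)\,
\Omega_{p+\varsigma(1),p+\varsigma(2)}\cdots\Omega_{p+\varsigma(q-1),p+\varsigma(q)},
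\end{equation}
where $\Omega_{\mu\mu'}=\sum_\alpha\omega_{\alpha\mu}\wedge\omega_{\alpha\mu'}$. For odd $q$ we put $e_q=0$. In both cases $e_q^0=1$.

\subsection{The coefficients}

We use Weyl's construction \cite[\S6.1, \S19.5]{FH}. Let $\ell=|\la|$. For a vector space $U$, the image $S_\la(U)\subset U^{\otimes\ell}$ of the Young projector is functorial in $U$ and vanishes if $\dim U<i(\la)$. The harmonic projection $\calH$ of $V_\C^{\otimes\ell}$ commutes with $G$. It kills every tensor obtained by inserting the dual metric $\sum e_\alpha\otimes e_\alpha-\sum e_\mu\otimes e_\mu$ in two of the slots. By definition $S_{[\la]}(V)=\calH S_\la(V_\C)$, and $S_{[\la]}\calV$ is the associated local system.

Regard $\x\in V_\C^n$ as a linear map $\C^n\to V_\C$, and define
\[
P(\x)=\calH\circ\x^{\otimes\ell}\big|_{S_\la(\C^n)}\ \in\ E:=\Hom\bigl(S_\la(\C^n),S_{[\la]}(V)\bigr).
\]
The values of $P(\x)$ on the semistandard basis are the vectors written $\x_{[f(\la)]}$ in \cite{FM}.

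\begin{lemma}\label{P}
The polynomial $P$ is homogeneous of degree $\ell$, and
\begin{itemize}
\item[(i)] $P(g\x a)=gP(\x)\rho_\la(a)$ for $g\in G$ and $a\in GL_n(\C)$;
\item[(ii)] $P(\x)=0$ if $\dim X<i(\la)$;
\item[(iii)] $\Delta P=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Homogeneity, (i) and (ii) follow from functoriality. For (iii), the Leibniz rule writes $\Delta(x_{j_1}\otimes\dots\otimes x_{j_\ell})$ as a sum of tensors in which two factors with equal index have been replaced by the dual metric. These are killed by $\calH$.
\end{proof}

\subsection{The cycles}\label{defcycles}

The set $D_\x=\{z\in D:z\perp X\}$ is the zero set of $R(\x,\cdot)$. It is nonempty exactly when $X$ is positive definite (possibly zero). In that case $(\x,\x)$ is positive semidefinite of rank $t=\dim X$.

Assume this, and form the functions $y_b$ for a tuple $(x_1',\dots,x_t',0,\dots,0)$, where the $x'_j$ are a basis of $X$. If $t=n$ we take $\x$ itself. Then $D_\x$ is defined by $y_1=\dots=y_{tq}=0$. At $z\in D_\x$, the differentials of these functions send $A\in T_zD=\Hom(z,z^\perp)$ to the numbers $(x'_j,Ae_\mu(z))$. They are independent because the $x_j'$ are independent in $z^\perp$. We orient $D_\x$ so that its orientation, followed by $dy_1\wedge\dots\wedge dy_{tq}$, is that of $D$. A change of basis $a$ of $X$ multiplies this form by $\det(a)^q$. So the choice of basis is an issue only when $q$ is odd and $t<n$, and those cycles are always multiplied by $e_q^{n-t}=0$.

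Fix a $\G$-invariant Schwartz--Bruhat function $\phi$ on $\underline V^n$, that is, a $\G$-invariant function supported on a lattice and periodic under a sublattice of finite index. In \cite{FM} it is the characteristic function of a coset. Allowing any $\phi$ lets us treat all cusps together. For $\beta\in Sym_n(\K)$ put
\[
\calL_\beta=\{\x\in\underline V^n:\ \phi(\x)\ne0,\ \tfrac12(\x,\x)=\beta\}.
\]
We view $\underline V$ inside $V$, and fix a Euclidean norm $\|\cdot\|$ on $\underline V^n\otimes_\Q\R$.

\begin{lemma}\label{estimate}
Given $\beta$, $a\in GL_n(\R)$ and a compact subset of $D$, there are $c_1,c_2>0$ such that $R(\x a,z)\ge c_1\|\x\|^2-c_2$ for all $\x\in\calL_\beta$ and all $z$ in that subset.
\end{lemma}

\begin{proof}
The quadratic form $2R(\x,z)+\sum_\nu\sigma_\nu\ip\x\x$ on $\underline V^n\otimes_\Q\R$ is positive definite and continuous in $z$, and its second term is constant on $\calL_\beta$. Moreover $R(\x a,z)\ge cR(\x,z)$ with $c>0$ depending only on $a$.
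\end{proof}

In particular, the $D_\x$ with $\x\in\calL_\beta$ form a locally finite family. The stabilizer $\G_\x$ fixes $P(\x)$, so we have a locally finite cycle
\[
C_{\beta,[\la]}=\sum_{\substack{\x\in\G\back\calL_\beta\\ D_\x\ne\emptyset}}\phi(\x)\,(\G_\x\back D_\x)\otimes P(\x)
\]
in $M$, or equivalently a cycle relative to the Borel--Serre boundary. (The stabilizer of $X$ in $\G$, used in \cite{FM}, acts on $X$ through a finite group. It equals $\G_\x$ because $\G$ is neat.)

By a \emph{test form} we mean a closed, compactly supported form on $M$ with values in the dual of $S_{[\la]}\calV$. By Poincar\'e duality, a class in the finite-dimensional space $H^*(M,S_{[\la]}\calV)$ is determined by its pairings with test forms $\eta$. The class $PD(C)$ is defined by $\int_M\eta\wedge PD(C)=\int_C\eta$.

\section{Special Schwartz forms}\label{forms}

\subsection{The definition of the forms}

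Let $\varphi_0(\x)=\exp(-\pi\sum x_{\alpha j}^2-\pi\sum x_{\mu j}^2)$. We collect the commuting operators
\[
B_{\alpha j}=x_{\alpha j}-\frac1{2\pi}\frac{\partial}{\partial x_{\alpha j}}
\]
into the $n$-tuple $\bB$ with components $\sum_\alpha B_{\alpha j}e_\alpha$. It can be substituted into any polynomial on $V^n$.

\begin{definition}[{\cite[\S5.2]{FM}}]
The $E$-valued $k$-form $\varphi_{nq,[\la]}(\x)$ on $D$ is given at $z_0$ by
\begin{equation}\label{defphi}
\varphi_{nq,[\la]}=Q_\la(\bB)\varphi_0,\qquad
Q_\la(\bB)=2^{-k/2}P(\tfrac12\bB)\prod_{j=1}^n\prod_\mu\Bigl(\sum_\alpha\omega_{\alpha\mu}B_{\alpha j}\Bigr).
\end{equation}
It is extended to $D$ so as to be \emph{equivariant}: $g^*\varphi_{nq,[\la]}(g\x)=g\,\varphi_{nq,[\la]}(\x)$ for $g\in G$.
\end{definition}

The extension exists because \eqref{defphi} is invariant under the stabilizer of $z_0$; this also follows from the proof of Proposition~\ref{radon}. The operators $\mathcal D_j$ of \cite{FM} are the components of $\frac12\bB$. For $\la=0$ we get the Kudla--Millson form $\varphi_{nq,0}$.

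\subsection{Fundamental properties}

Let $\omega$ be the Weil representation of $Mp(n,\R)$ on the Schwartz space of $V^n$, for the character $x\mapsto e^{2\pi ix}$. Let $K'$ be the inverse image of $U(n)$, embedded by $A+iA'\mapsto\left(\begin{smallmatrix}A&A'\\-A'&A\end{smallmatrix}\right)$. We use the classical transformation law of Hermite functions (see \cite[Chapter 4]{Fo}).
\begin{itemize}
\item[(W1)] For $k'\in K'$ and every polynomial $Q$,
\[
\omega(k')\,Q(\bB)\varphi_0=\det(k')^{(p-q)/2}\,Q(\bB k')\varphi_0 .
\]
\end{itemize}
As in \cite{KM86,FM}, the weight follows from it.

\begin{theorem}\label{weight}
For $k'\in K'$ we have $\omega(k')\varphi_{nq,[\la]}=\det(k')^{m/2}\varphi_{nq,[\la]}\,\rho_\la(k')$. For $k'\in SO(n)$ we have $\varphi_{nq,[\la]}(\x k')=\varphi_{nq,[\la]}(\x)\rho_\la(k')$.
\end{theorem}

\begin{proof}
The factors $\sum_\alpha\omega_{\alpha\mu}B_{\alpha j}$ anticommute. For fixed $\mu$, their product over $j$ is therefore multiplied by $\det a$ when $\bB$ is replaced by $\bB a$. With Lemma~\ref{P}(i) this gives $Q_\la(\bB a)=\det(a)^qQ_\la(\bB)\rho_\la(a)$. Now use (W1) for the first claim and the chain rule for the second.
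\end{proof}

The other two properties concern the rescaled forms
\[
\Phi_s(\x)=s^{-\ell}e^{\pi s^2\ip\x\x}\varphi_{nq,[\la]}(s\x),\qquad s>0.
\]
We call a family of forms depending on $(s,\x)$ \emph{Gaussian} if it is a finite sum of terms $s^NQ(\x)e^{-2\pi s^2R(\x,z)}\zeta$. Here $N$ is an integer, $Q$ is a polynomial, and $\zeta$ is a smooth $E$-valued form on $D$ independent of $s$ and $\x$.

\begin{theorem}\label{homotopy}
The family $\Phi_s(\x)$ is Gaussian and $d\Phi_s(\x)=0$. There is an equivariant Gaussian family of $(k-1)$-forms $\Psi_s(\x)$ such that
\[
\frac{\partial}{\partial s}\Phi_s(\x)=d\Psi_s(\x).
\]
\end{theorem}

\begin{theorem}\label{limit}
Let $\x\in V^n$ and $t=\dim X$. For every compactly supported $(p-n)q$-form $\eta$ on $D$,
\[
\lim_{s\to\infty}\int_D\eta\wedge\Phi_s(\x)=\Bigl(\int_{D_\x}\eta\wedge e_q^{n-t}\Bigr)P(\x),
\]
where the right side is zero if $D_\x$ is empty.
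\end{theorem}

\section{Proof of the fundamental properties}\label{proofs}

\subsection{The operator $\kappa$}

We consider functions on $V^n$ of the form $F(\xi)=Q(\xi)e^{c\ip\xi\xi+L(\xi)}$, where $Q$ is a vector-valued polynomial, $c>0$, and $L$ is a complex-valued linear form. Together with all their derivatives, they decay like a Gaussian along $z^n$, locally uniformly in $z$. This justifies differentiation under the integrals below.

Given a frame, let $\delta_b=\ip{df_b}{\nabla}$, acting in the variable $\xi$. Thus $\delta_b$ is differentiation in the direction $df_b$. Its coefficients are $1$-forms on $D$ which do not depend on $\xi$. Hence the $\delta_b$ anticommute, and $\delta_b^2=0$. Put
\[
\delta=\delta_1\cdots\delta_k,\qquad
\delta^{(b)}=(-1)^{b-1}\delta_1\cdots\widehat{\delta_b}\cdots\delta_k ,
\]
so that
\begin{equation}\label{anti}
\delta_b\,\delta=0,\qquad \delta_b\,\delta^{(b)}=\delta,\qquad \delta_{b'}\,\delta^{(b)}=0\quad(b'\ne b).
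\end{equation}
For $w\in\R^k$ write $\xi_w=\sum_bw_bf_b$. Let $F$ and $W$ be functions as above, with $F$ taking values in $E$ and $W$ in $V^n\otimes E$. We define $E$-valued forms on $D$, of degrees $k$ and $k-1$, by
\[
\kappa(F)=\int_{\R^k}(\delta F)(\xi_w)\,dw,\qquad
\kappa'(W)=\sum_b\int_{\R^k}\ip{f_b}{(\delta^{(b)}W)(\xi_w)}\,dw .
\]
Here $dw$ is Lebesgue measure.

\begin{lemma}\label{kappa}
\begin{itemize}
\item[(i)] The operators $\kappa$ and $\kappa'$ do not depend on the frame, and they commute with the action of $G$. For $s>0$, the functions $F(\xi)$ and $F(\xi/s)$ have the same image under $\kappa$.
\item[(ii)] $d\kappa(F)=0$.
\item[(iii)] $d\kappa'(W)=\kappa(\ip\xi W)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Any other frame is $fA$ with $A:D\to SO(k)$, and $d(fA)=(df)A+f\,dA$. The second summand contributes derivatives along $z^n$, and every term containing one integrates to zero over $z^n$. So we may compute as if $(\delta_1,\dots,\delta_k)$ were multiplied by $A$. Then $\delta$ is multiplied by $\det A=1$, and $(\delta^{(1)},\dots,\delta^{(k)})$ by the cofactor matrix of $A$, which is $A$. Both $\delta$ and $\sum_bf_b\otimes\delta^{(b)}$ are therefore unchanged. Since $G$ carries frames to frames, it commutes with $\kappa$ and $\kappa'$. Under $\xi\mapsto\xi/s$, the $k$ derivatives give a factor $s^{-k}$ and the $k$ integrations a factor $s^k$.

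(ii) The forms $df_b$ are closed, and $d\xi_w=\sum_bw_b\,df_b$ for fixed $w$. So for any product $\Pi$ of the $\delta_b$, the chain rule gives
\begin{equation}\label{chain}
d\bigl[(\Pi F)(\xi_w)\bigr]=\sum_bw_b\,(\delta_b\Pi F)(\xi_w).
\end{equation}
For $\Pi=\delta$ this vanishes by \eqref{anti}.

(iii) By \eqref{chain} and \eqref{anti}, the exterior derivative of the integrand of $\kappa'(W)$ is the value at $\xi=\xi_w$ of
\[
\sum_b\ip{df_b}{\delta^{(b)}W}+\ip{\xi}{\delta W}.
\]
Since $\delta_b\xi=df_b$, this is $\delta\ip\xi W$ by the Leibniz rule.
\end{proof}

We will evaluate these integrals by means of
\begin{equation}\label{gauss}
\int_{\R^k}e^{-2\pi|w|^2/s^2-4\pi i\,w\cdot y}\,dw=\Bigl(\frac{s}{\sqrt2}\Bigr)^ke^{-2\pi s^2|y|^2}
\end{equation}
and its derivatives in $y$. Note that $\ip{\xi_w}{\xi_w}=-|w|^2$ and $\ip\x{\xi_w}=w\cdot y$.

\subsection{The integral formula}

\begin{proposition}\label{radon}
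Formula \eqref{formula} holds. Moreover, for $n=1$ we have $\varphi_{q,0}(0)=e_q$.
\end{proposition}

\begin{proof}
The right side of \eqref{formula} is equivariant by Lemmas \ref{P}(i) and \ref{kappa}(i), so we may work at $z_0$. Put
\[
\sg(\x)=e^{-2\pi\ip\x\x},\qquad
\sg_+(\x)=e^{-\pi\ip\x\x}\varphi_0(\x)=e^{-2\pi\sum x_{\alpha j}^2}.
\]
We have $e^{-\pi\ip\x\x}B_{\alpha j}\,e^{\pi\ip\x\x}=-\frac1{2\pi}\partial/\partial x_{\alpha j}$. By \eqref{de}, the operator $\delta_b$ with index $b=(j,\mu)$, acting in the variable $\x$, is $\sum_\alpha\omega_{\alpha\mu}\partial/\partial x_{\alpha j}$. Since $\sg_+$ does not depend on the $x_{\mu j}$, the definition \eqref{defphi} becomes
\begin{equation}\label{rodrigues}
e^{-\pi\ip\x\x}\varphi_{nq,[\la]}=2^{-k/2}\Bigl(\frac{-1}{2\pi}\Bigr)^k\,\delta\,P\Bigl(-\frac{\nabla}{4\pi}\Bigr)\sg_+ .
\end{equation}
We insert the two identities
\[
\sg_+(\x)=2^{k/2}\int_{\R^k}\sg(\x+i\xi_w)\,dw,\qquad
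P\Bigl(-\frac{\nabla}{4\pi}\Bigr)\sg=P\sg .
\]
The first is \eqref{gauss} with $s=1$. The second is Hecke's identity. To prove it, compare Taylor coefficients in $\bu\in V^n$ in
\[
\sg\Bigl(\x-\frac{\bu}{4\pi}\Bigr)=e^{\ip\bu\x-\ip\bu\bu/8\pi}\,\sg(\x)
=\bigl(e^{-\Delta/8\pi}e^{\ip\bu\x}\bigr)\,\sg(\x).
\]
This gives $Q(-\nabla/4\pi)\sg=(e^{-\Delta/8\pi}Q)\sg$ for every polynomial $Q$, and $\Delta P=0$.

The right side of \eqref{rodrigues} is now
\[
\Bigl(\frac{-1}{2\pi}\Bigr)^k\int_{\R^k}\bigl(\delta(P\sg)\bigr)(\x+i\xi_w)\,dw
=\Bigl(\frac{i}{2\pi}\Bigr)^k\kappa\bigl((P\sg)(\x+i\xi)\bigr),
\]
because each derivative in $\xi$ produces a factor $i$. Since $\sg(\x+i\xi)=\sg(\x)e^{2\pi\ip\xi\xi-4\pi i\ip\x\xi}$, this is \eqref{formula}.

For the last claim, evaluate \eqref{rodrigues} at $0$ with $n=1$ and $P=1$. Only the Taylor term of $\sg_+$ of degree $q$ contributes. It is zero for odd $q$, and it is $(-2\pi)^l(\sum_\alpha x_\alpha^2)^l/l!$ for $q=2l$. By the Leibniz rule, $\delta(\sum_\alpha x_\alpha^2)^l$ is the sum over $S_q$ in \eqref{euler}. The constant in front is $2^{-l}(2\pi)^{-2l}(-2\pi)^l/l!=(-1/4\pi)^l/l!$.
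\end{proof}

Replacing $\x$ by $s\x$ in \eqref{formula} and using the homogeneity of $P$, we obtain
\begin{equation}\label{Phis}
\Phi_s(\x)=\Bigl(\frac{i}{2\pi}\Bigr)^k\kappa\Bigl(P(\x+i\xi/s)\,e^{2\pi\ip\xi\xi}\,e^{-4\pi is\ip\x\xi}\Bigr).
\end{equation}

\subsection{Closedness and deformation}

\begin{proof}[Proof of Theorem~\ref{homotopy}]
Substitute $\xi/s$ for $\xi$ in \eqref{Phis}. By Lemma~\ref{kappa}(i) we get $\Phi_s(\x)=(i/2\pi)^k\kappa(F_s)$, where
\[
F_s(\xi)=P(\x+is^{-2}\xi)\,\mathsf e_s(\xi),\qquad
\mathsf e_s(\xi)=e^{2\pi s^{-2}\ip\xi\xi-4\pi i\ip\x\xi}.
\]
This form is closed by Lemma~\ref{kappa}(ii). Next, $\partial F_s/\partial s=\ip\xi{W_s}$ with
\[
W_s(\xi)=-2s^{-3}\Bigl(i(\nabla P)(\x+is^{-2}\xi)+2\pi\,\xi\otimes P(\x+is^{-2}\xi)\Bigr)\mathsf e_s(\xi).
\]
Put $\Psi_s(\x)=(i/2\pi)^k\kappa'(W_s)$. Then $d\Psi_s=\partial\Phi_s/\partial s$ by Lemma~\ref{kappa}(iii). As $W_s$ is an equivariant function of $(\x,\xi)$, the family $\Psi_s$ is equivariant by Lemma~\ref{kappa}(i).

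The integrands of $\kappa(F_s)$ and $\kappa'(W_s)$ are the integrand of \eqref{gauss} multiplied by polynomials in $\x$, $w$ and $s^{-1}$ whose coefficients are smooth forms on $D$. Hence both families are Gaussian.
\end{proof}

\subsection{Concentration along the cycle}

\begin{proof}[Proof of Theorem~\ref{limit}]
Being Gaussian, $\Phi_s(\x)$ tends to zero locally uniformly outside $D_\x$. We may therefore assume that $D_\x\ne\emptyset$. If $\x$ is replaced by $\x k'$ with $k'\in SO(n)$, both sides of the claim are multiplied by $\rho_\la(k')$, by Theorem~\ref{weight} and Lemma~\ref{P}(i). So we may also assume that $x_{t+1}=\dots=x_n=0$. Then $y_b$ vanishes identically for $b>tq$. By \S\ref{defcycles} and a partition of unity, we may take $\eta$ to be supported in a chart in which $y_1,\dots,y_{tq}$ are among the coordinates.

In \eqref{Phis}, expand $P(\x+i\xi/s)$ in powers of $1/s$ and apply $\delta$ by the Leibniz rule. A positive power of $s$ appears only when some $\delta_b$ falls on the last exponential. This gives the factor $-4\pi is\,dy_b$, which is zero for $b>tq$. By \eqref{gauss}, the form $\Phi_s(\x)$ is thus a finite sum of terms
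\[
s^NQ(sy)\,e^{-2\pi s^2|y|^2}\zeta,\qquad N\le tq,
\]
where the polynomial $Q$ and the smooth form $\zeta$ do not depend on $s$. The substitution $y\mapsto y/s$ shows that such a term contributes $O(s^{N-tq})$ to the integral.

Only $N=tq$ survives in the limit. In that term $P(\x+i\xi/s)$ is replaced by $P(\x)$, the operators $\delta_1,\dots,\delta_{tq}$ fall on the last exponential, and the others fall on $e^{2\pi\ip\xi\xi}$. The integral over $z^n$ then splits into $n$ integrals over $z$. The first $t$ are given by \eqref{gauss}. Each of the others, with its share $(i/2\pi)^q$ of the constant, is $\varphi_{q,0}(0)=e_q$ by Proposition~\ref{radon}. The term is therefore
\[
(\sqrt2\,s)^{tq}e^{-2\pi s^2|y|^2}\,dy_1\wedge\dots\wedge dy_{tq}\wedge e_q^{n-t}\otimes P(\x).
\]
The functions $(\sqrt2\,s)^{tq}e^{-2\pi s^2|y|^2}$ are an approximate identity on $\R^{tq}$. With our orientation of $D_\x$, the theorem follows.
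\end{proof}

\section{Main result}\label{result}

\subsection{The theta series}

Let $\varphi_\infty$ be the product of $\varphi_{nq,[\la]}$ at $\sigma_1$ and the Gaussians $e^{-\pi\sigma_\nu\ip\x\x}$ at the other real places. For $g'\in Mp(n,\R)^r$ put
\[
\Theta(g',\phi)=\sum_{\x\in\underline V^n}\phi(\x)\,(\omega(g')\varphi_\infty)(\x).
\]
The series converges absolutely and locally uniformly, with all derivatives. It defines a form on $M$, which is closed by Theorem~\ref{homotopy}. We use Weil's form of Poisson summation \cite{Weil}, valid for any Schwartz function $\varphi_\infty$.
\begin{itemize}
\item[(W2)] If $\gamma\in Mp(n,\R)^r$ lies over $Sp(n,\K)$, there is an operator $\phi\mapsto\phi_\gamma$ on Schwartz--Bruhat functions, commuting with $O(\underline V)$, such that $\Theta(\gamma g',\phi)=\Theta(g',\phi_\gamma)$. For given $\phi$, we have $\phi_\gamma=\phi$ for all $\gamma$ in a congruence subgroup $\G'$ of the metaplectic group.
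\end{itemize}

Write $j(g',\tau)=c\tau+d$ for the usual automorphy factor. Given $\tau\in\h_n^r$, choose $g'$ with $g'_\nu(i1_n)=\tau_\nu$, and put $J_\nu=j(g'_\nu,i1_n)$. The theta series of Funke and Millson is
\[
\theta_{nq,[\la]}(\tau)=\theta(\tau,\phi)=\prod_\nu\det(J_\nu)^{m/2}\cdot\Theta(g',\phi)\,\rho_\la({}^tJ_1).
\]
It does not depend on $g'$. This follows from $j(k',i1_n)={}^tk'^{-1}$, Theorem~\ref{weight}, and (W1) with $Q=1$ at the definite places. By (W2), now with $J_\nu=j(\gamma_\nu,\tau_\nu)$,
\begin{equation}\label{transformation}
\theta(\gamma\tau,\phi)=\prod_\nu\det(J_\nu)^{m/2}\cdot\rho_\la^*({}^tJ_1^{-1})\,\theta(\tau,\phi_\gamma).
\end{equation}
For $\gamma\in\G'$ this is the transformation law asserted in Theorem~\ref{main}.

Write $\tau_\nu=u_\nu+i\,a_\nu{}^ta_\nu$ with $\det a_\nu>0$, and take $g'_\nu=\left(\begin{smallmatrix}1&u_\nu\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}a_\nu&0\\0&{}^ta_\nu^{-1}\end{smallmatrix}\right)$. This element sends a Schwartz function $\varphi(\x)$ to $\det(a_\nu)^{m/2}e^{\pi i\tr(u_\nu(\x,\x))}\varphi(\x a_\nu)$. With $a=a_1$ we obtain
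\begin{equation}\label{fourier}
\begin{gathered}
\theta(\tau,\phi)=\sum_{\beta\in Sym_n(\K)}\theta_\beta(1)\,e_*(\beta\tau),\\
\text{where}\quad\theta_\beta(s)=\sum_{\x\in\calL_\beta}\phi(\x)\,\Phi_s(\x a)\,\rho_\la(a)^{-1}.
\end{gathered}
\end{equation}

\subsection{The Fourier coefficients}

\begin{proposition}\label{coefficient}
If $\beta$ is totally positive semidefinite of rank $t$, then $[\theta_\beta(1)]=PD(C_{\beta,[\la]})\wedge e_q^{n-t}$. For all other $\beta$ we have $[\theta_\beta(1)]=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{estimate}, a Gaussian family evaluated at $\x a$ can be summed over $\x\in\calL_\beta$, with all derivatives, locally uniformly in $(s,z)$. If the family is equivariant, the sum weighted by $\phi$ descends to $M$. Theorem~\ref{homotopy} then shows that $\theta_\beta(s)$ is closed and that $\partial\theta_\beta(s)/\partial s$ is exact on $M$. So for a test form $\eta$ of degree $(p-n)q$, the integral $\int_M\eta\wedge\theta_\beta(s)$ does not depend on $s$.

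Choose $\chi\in C_c^\infty(D)$ whose $\G$-translates add up to $1$ over the support of $\eta$. Then for every $s>0$,
\[
\int_M\eta\wedge\theta_\beta(1)=\sum_{\x\in\calL_\beta}\phi(\x)\int_D\chi\eta\wedge\Phi_s(\x a)\,\rho_\la(a)^{-1}.
\]
Let $s\to\infty$. By Lemma~\ref{estimate}, all but finitely many $\x$ satisfy $R(\x a,z)\ge1+\frac12c_1\|\x\|^2$ on the support of $\chi$. For $s\ge1$ and some $N$, their total contribution is at most a constant times
\[
s^Ne^{-2\pi s^2}\sum_{\x\in\calL_\beta}(1+\|\x\|)^Ne^{-\pi c_1\|\x\|^2},
\]
which tends to zero. To the finitely many remaining terms we apply Theorem~\ref{limit}. We have $P(\x a)\rho_\la(a)^{-1}=P(\x)$, and $D_{\x a}=D_\x$ with the same orientation because $\det a>0$.

If $\beta$ is not totally positive semidefinite, every $D_\x$ is empty and the limit is zero. Otherwise $\dim X=t$ whenever $D_\x\neq\emptyset$, and the limit is
\[
\sum_{\x\in\calL_\beta}\phi(\x)\int_{D_\x}\chi\,(\eta,P(\x))\wedge e_q^{n-t}
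=\int_{C_{\beta,[\la]}}\eta\wedge e_q^{n-t}.
\]
Here $(\eta,P(\x))$ is the pairing of the coefficients. The equality follows by grouping the $\x$ into $\G$-orbits and adding up the translates of $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Pair \eqref{fourier} with a test form. The series converges absolutely and locally uniformly in $(\tau,z)$, so we may integrate term by term. Proposition~\ref{coefficient} gives \eqref{expansion}, with locally uniform convergence in $\tau$. The coefficients in \eqref{expansion} do not depend on $\tau$. Hence $[\theta_{nq,[\la]}]$ is holomorphic on $\h_n^r$.

By \eqref{transformation}, it transforms as stated under $\G'$, and its translate by any element $\gamma$ over $Sp(n,\K)$ is $[\theta(\tau,\phi_\gamma)]$. The function $\phi_\gamma$ is again $\G$-invariant, so \eqref{expansion} applies to it as well. Thus only $\beta\ge0$ occur at every cusp.

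Finally, consider a term of rank $t<n$ in any of these expansions. If $q$ is odd, it vanishes because $e_q=0$. If $i(\la)=n$, it vanishes by Lemma~\ref{P}(ii). In both cases $[\theta_{nq,[\la]}]$ is a cusp form.
\end{proof}

\begin{remark}
In \cite[\S7]{FM} the expansion is also stated after pairing with a closed, rapidly decreasing form $\eta$. The two versions are equivalent for the following reason. The forms that decrease rapidly together with their exterior derivatives compute cohomology with compact supports \cite[\S5]{Borel}. So $\eta=\eta_c+d\psi$, with $\eta_c$ a test form and $\psi$ rapidly decreasing. On the ball of radius $T$ about $z_0$, the majorants differ from the one at $z_0$ by a factor $e^{O(T)}$, and balls of radius $T$ in $D$ and in the $D_\x$ have volume at most $e^{O(T)}$. Hence the closed currents defined by $\theta_{nq,[\la]}(\tau)$ and by $C_{\beta,[\la]}\cap e_q^{n-t}$ have mass at most $e^{O(T)}$ on the ball of radius $T$ in $M$. On the other hand, $\psi$ and $d\psi$ decay faster than any exponential of the distance. Using cutoff functions with bounded gradient, we see that both currents vanish on $d\psi$. So $\eta$ and $\eta_c$ have the same theta lift and the same periods.
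\end{remark}

\end{document}
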